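# A short proof of the free energy formula for the SYK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** He proved that, for fixed interaction order $q$, the free energy of the Sachdev–Ye–Kitaev model converges at every temperature to the Schwinger–Dyson prediction. By a different method, he also found the limit when $1\ll q\ll\sqrt N$. We give one short proof of both statements. It works with the unperturbed Hamiltonian and needs no auxiliary fermions, cavity construction or series expansion. A maximum principle shows that every limit of the correlation functions is a mixture of products. Every component of the mixture solves the Schwinger–Dyson equation, so there is only one component.

## 1. Introduction

Let $4\le q\le N$ be even integers. Let $\psi_1,\dots,\psi_N$ be Hermitian matrices of size $2^{N/2}$ with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. For $T=\{i_1<\dots<i_k\}\subset[N]$ put $\Psi_T=\mathrm i^{k(k-1)/2}\psi_{i_1}\cdots\psi_{i_k}$. These matrices are Hermitian unitaries, and
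$$\Psi_T\Psi_{T'}=(-1)^{|T||T'|+|T\cap T'|}\,\Psi_{T'}\Psi_T .$$
The letter $A$ always denotes a $q$-subset of $[N]$. With independent standard Gaussians $J_A$ and the normalized trace $\operatorname{tr}$, define
$$H=\Big(\frac{(q-1)!}{2^qN^{q-1}}\Big)^{1/2}\sum_AJ_A\Psi_A,\qquad p_{\rm ann}(\beta)=\frac1N\log\mathbb E\operatorname{tr}e^{\beta H},\qquad p_{\rm que}(\beta)=\frac1N\mathbb E\log\operatorname{tr}e^{\beta H}.$$

A *Lehmann kernel* is a function
$$G(t)=\int\frac{\cosh(\xi(t-\frac12))}{2\cosh(\xi/2)}\,\nu(d\xi),\qquad 0\le t\le1,$$
where $\nu$ is a probability measure on $\mathbb R$, or equivalently on $[0,\infty)$. It is continuous, with $0<G\le G(0)=\frac12$ and $G(1-t)=G(t)$. Put $\omega_k=(2k+1)\pi$ and $\widehat G(k)=\int_0^1e^{\mathrm i\omega_kt}G(t)\,dt$. The Schwinger–Dyson equation is
$$\widehat G(k)=-\big(\mathrm i\omega_k+\beta^2\,\widehat{G^{q-1}}(k)\big)^{-1},\qquad k\in\mathbb Z. \tag{SD}$$
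Finally, let $b=\sqrt{2^{q-1}/q}$.

**Theorem** (He [1, Theorem 1.1]).

**(i)** *Fix an even $q\ge4$. For every $\beta>0$, exactly one Lehmann kernel $G_\beta$ solves (SD), and*
$$\lim_{N\to\infty}p_{\rm ann}(\beta)=\lim_{N\to\infty}p_{\rm que}(\beta)=p_{\rm SD}(\beta):=\int_0^\beta\frac uq\int_0^1G_u(t)^q\,dt\,du .$$
*Equivalently, the annealed and quenched free energy densities converge to $-\beta^{-1}\big(p_{\rm SD}(\beta)+\frac12\log2\big)$.*

**(ii)** *If $q\to\infty$ and $q^2/N\to0$, then for every $\beta>0$,*
$$\lim_{N\to\infty}q^2p_{\rm ann}(b\beta)=\lim_{N\to\infty}q^2p_{\rm que}(b\beta)=f(\beta):=\max_{0\le v\le\pi/2}(\beta\sin v-v^2).$$

### Previous work

The formulas come from physics [2, 3]. Anschuetz, Chen, Kiani and King [4] showed that the annealed and quenched pressures agree asymptotically. Gamarnik, Pernice, Schmidhuber and Zlokapa [5] obtained the limit for small $\beta$.

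He [1] proved the full theorem. For (i), he couples the model to auxiliary Majorana fermions, averages over the couplings, and bounds Duhamel variances and double commutators. He then recovers the physical correlations by a density argument and removes the perturbation through three successive limits. For (ii), he uses a cluster expansion of the moments and asymptotics of the $q$-Hermite law. His paper also treats the spectral edge, which is not our subject.

For $q=4$, Schmidhuber and Zlokapa [6] later obtained quantitative factorization of the correlations. They use a quantum cavity method based on spectral rounding and conditioning on measurements.

### What is new

The contribution of this paper is the proof. One argument gives (i) and (ii), and none of the constructions just listed is used. We cut the sites into blocks, of size $1$ in case (i) and size $q$ in case (ii), and proceed in four steps.

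1. Distinct blocks asymptotically commute or anticommute at all real times.
2. Hence, in the limit, the two insertions of a block can be rotated around the thermal circle independently of all other insertions.
3. Hence every limit of the correlation functions is the moment sequence of a random Lehmann kernel.
4. This kernel almost surely solves an equation that has only one solution.

The existence of $G_\beta$ comes out of the argument. So does the convergence of the multi-block correlation functions of the unperturbed model in both regimes; see (12).

Several ingredients are borrowed, and all of them are proved here. Step 1 uses the correlator from the chaos bound of Maldacena, Shenker and Stanford [7]. Ma, Li and Deng [8] bound such correlators on the edges of their strip by static data, in order to bound the SYK scrambling time. Lemma 1 is an annealed version of that mechanism, valid for blocks of growing size. Step 2 adapts the classical argument that central observables are time invariant in a KMS state. The uniqueness argument for (SD) is a shortened form of He's. Section 6 follows [4] and [1].

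Apart from textbook analysis and Gaussian concentration, we use two classical theorems.

- **Widder–Devinatz** [9, 10]. Let $w$ be continuous on $(0,1)^r$, and suppose that the kernel $w(x+y)$ is positive semidefinite on $(0,\frac12)^r$. Then $w(t)=\int e^{t\cdot\xi}\mu(d\xi)$ for a unique positive measure $\mu$ on $\mathbb R^r$.
- **De Finetti.** Let $\mu_r$, $r\ge1$, be permutation-invariant probability measures on $\mathbb R^r$, each a marginal of the next. Then there is a random probability measure $\mu$ on $\mathbb R$ with $\mu_r=\mathbf E\,\mu^{\otimes r}$ for all $r$.

## 2. Correlation functions and integration by parts

We treat the two cases together, at inverse temperature $b\beta$. In case (i) this is only a constant rescaling. Write
$$X=b\beta H=\kappa\sum_AJ_A\Psi_A,\qquad \rho=e^X,\qquad \tau(Y)=\frac{\mathbb E\operatorname{tr}Y}{\mathbb E\operatorname{tr}\rho},\qquad \|Y\|_p=\tau(|Y|^p)^{1/p}.$$
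The number $a=\prod_{j=1}^{q-1}(1-j/N)\le1$ tends to $1$ in both cases, and
$$2\kappa^2\binom{N-1}{q-1}=\frac{a\beta^2}{q},\qquad 2\kappa^2\binom Nq=\frac{a\beta^2N}{q^2}. \tag{1}$$
The functional $\tau$ is a trace on random matrices, and $\|\rho^t\|_{1/t}=1$. So Hölder's inequality gives, for any random unitaries $V_l$,
$$|\tau(\rho^{z_1}V_1\cdots\rho^{z_k}V_k)|\le1\qquad\text{if }\operatorname{Re}z_l\ge0\text{ and }\sum_l\operatorname{Re}z_l=1. \tag{2}$$
All traces below grow at most exponentially in $(J_A)$. This justifies differentiation under $\mathbb E$ and Gaussian integration by parts.

**Paths.** For $T\subset[N]$ let
$$X_T=\Psi_TX\Psi_T=\kappa\sum_A(-1)^{|A\cap T|}J_A\Psi_A .$$
A *path* is a step function $S$ from $[0,1]$ to the subsets of $[N]$. If it takes the values $T_1,\dots,T_k$ on consecutive intervals of lengths $\ell_1,\dots,\ell_k$, put
$$W(S)=\tau\big(e^{\ell_1X_{T_1}}\cdots e^{\ell_kX_{T_k}}\big).$$
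By (2), $|W(S)|\le1$. A permutation of the $\psi_i$ is a unitary conjugation that preserves the law of $X$, so $W$ is invariant under relabelling the sites.

Let $B[s,t]$ be the path equal to $B$ between $s$ and $t$, in either order, and empty elsewhere. We add paths by pointwise symmetric difference. Inserting $\Psi_B$ into the product at times $s$ and $t$ conjugates everything in between, so it turns $W(S)$ into $W(S+B[s,t])$. In particular, $W(S+B[0,1])=W(S)$.

**Integration by parts.** Let $W(S;Y,t)$ be the trace defining $W(S)$, with $Y$ inserted at time $t$. By Duhamel's formula, $\partial/\partial J_A$ inserts $\kappa(-1)^{|A\cap S(u)|}\Psi_A$ at time $u$ and integrates over $u$. Therefore
$$W(S;J_A\Psi_A,t)=\kappa\int_0^1(-1)^{|A\cap S(u)|}\,W(S+A[u,t])\,du. \tag{3}$$
Taking $S=\emptyset$ and using (1), we obtain, for any $A$,
$$\frac{d}{d\beta}\,q^2p_{\rm ann}(b\beta)=\frac{q^2}{N\beta}\,\tau(X\rho)=\frac{a\beta}2\int_0^1W(A[0,u])\,du. \tag{4}$$

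Next let $S'=S+B[s,t]$, where $s<t$ and $t$ is not a jump of $S$. Differentiating $W(S')$ in $t$ inserts $X_{S(t)\triangle B}-X_{S(t)}$ at time $t$. So (3) gives
$$\partial_tW(S')=-2\kappa^2\sum_{|A\cap B|\text{ odd}}\ \int_0^1(-1)^{|A\cap S(t)|+|A\cap S'(u)|}\,W(S'+A[u,t])\,du. \tag{5}$$
At most $|B|\binom{N-1}{q-1}$ sets $A$ meet $B$. Hence
$$|W(S+B[s,t])-W(S)|\le\beta^2\,\frac{|B|}{q}\,|t-s|. \tag{6}$$

**Blocks.** Set
$$m=1\ \text{ in case (i)},\qquad m=q\ \text{ in case (ii)}.$$
Choose $n=\lfloor N/m\rfloor$ disjoint blocks $B_1,\dots,B_n\subset[N]$ of size $m$. In both cases $N/n^2\to0$ and $mq/N\to0$. Put $U_j=\Psi_{B_j}$ and $U_j(z)=\rho^zU_j\rho^{-z}$, and define signs $\varepsilon_{jk}$ by $U_jU_k=\varepsilon_{jk}U_kU_j$.

For arcs $I_1,\dots,I_r$ of the circle $\mathbb R/\mathbb Z$, our correlation function is
$$W_N(I_1,\dots,I_r)=W(S),\qquad\text{where } S(t)=\bigcup_{j:\,t\in I_j}B_j .$$
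It does not depend on the choice of blocks, and it is symmetric in the arcs. It is unchanged if we add an empty arc or replace an arc by its complement. By (6), it is $\beta^2$-Lipschitz in each endpoint.

## 3. Commutators at real times

**Lemma 1.** *For real $s$ let $D_{jk}(s)=U_kU_j(\mathrm is)-\varepsilon_{jk}U_j(\mathrm is)U_k$. Then*
$$\sum_{j,k=1}^n\int_{\mathbb R}\|\rho^{1/4}D_{jk}(s)\rho^{1/4}\|_2^2\,\frac{ds}{\sinh^2\pi s}\le\frac{4\beta^2N}{\pi}.$$

*Proof.* Put $Y_{jk}(z)=\rho^{1/4}U_kU_j(z)\rho^{1/4}$ and
$$F(z)=\sum_{j,k}\varepsilon_{jk}\,\tau\big(Y_{jk}(z)^2\big)=\sum_{j,k}\varepsilon_{jk}\,\tau\big(\rho^zU_j\rho^{1/2-z}U_k\rho^zU_j\rho^{1/2-z}U_k\big).$$
The function $F$ is entire. It is bounded on the strip $0\le\operatorname{Re}z\le\frac12$ by (2), and $F(\frac12-z)=F(z)$ by cyclicity. We show that on this strip $\operatorname{Re}F$ is maximal at $0$, and that its slope there is small.

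*The maximum.* Let $R=\sum_jU_j\rho^{1/2}U_j$. Since $\rho^{1/4}D_{jk}(s)\rho^{1/4}=Y_{jk}(\mathrm is)-\varepsilon_{jk}Y_{jk}(\mathrm is)^*$, we have
$$\operatorname{Re}F(\mathrm is)+\frac12\sum_{j,k}\|\rho^{1/4}D_{jk}(s)\rho^{1/4}\|_2^2=\sum_{j,k}\|Y_{jk}(\mathrm is)\|_2^2=\tau(R\rho^{\mathrm is}R\rho^{-\mathrm is}).$$
As $D_{jk}(0)=0$, the case $s=0$ gives $F(0)=\tau(R^2)$. By Cauchy–Schwarz, the right side is at most $\tau(R^2)$ for every $s$. So the harmonic function $h=F(0)-\operatorname{Re}F$ satisfies $h(0)=0$ and
$$h(\tfrac12-\mathrm is)=h(\mathrm is)\ge\frac12\sum_{j,k}\|\rho^{1/4}D_{jk}(s)\rho^{1/4}\|_2^2\ge0. \tag{7}$$
Apply Poisson's formula for the strip and discard its right edge. For $0<x<\frac12$,
$$h(x)\ge\int_{\mathbb R}\frac{\sin2\pi x}{\cosh2\pi s-\cos2\pi x}\,h(\mathrm is)\,ds .$$
Divide by $x$ and let $x\downarrow0$. Fatou's lemma gives
$$\pi\int_{\mathbb R}\frac{h(\mathrm is)}{\sinh^2\pi s}\,ds\le-\operatorname{Re}F'(0). \tag{8}$$

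*The slope.* Let $\rho_{jk}=V\rho V^*$, where $V=U_kU_j=\varepsilon_{jk}V^*$. Since $U_j'(0)=[X,U_j]=U_j(X_{B_j}-X)$,
$$F'(0)=-4\kappa\sum_{j,k}\ \sum_{|A\cap B_j|\text{ odd}}c_{jkA},\qquad c_{jkA}=\tau\big(\rho^{1/2}\rho_{jk}^{1/2}J_A\Psi_A\big).$$
By (3), $|c_{jkA}|\le\kappa$. Consider a term with $A\cap B_k=\emptyset$. Conjugation by $V$ exchanges $\rho$ and $\rho_{jk}$ and reverses the sign of $\Psi_A$. Thus $c_{jkA}=-\overline{c_{jkA}}$, and the term has real part zero.

So only terms in which $A$ meets both $B_j$ and $B_k$ contribute to $\operatorname{Re}F'(0)$. Each $A$ meets at most $q$ blocks, so (1) gives
$$|\operatorname{Re}F'(0)|\le4\kappa^2q^2\binom Nq\le2\beta^2N .$$
Combine this with (7) and (8). ∎

We will use the lemma with smaller powers of $\rho$. For $j\ne k$ write $D=D_{jk}(s)$ and
$$d_p(s)=\|\rho^{1/(2p)}D\rho^{1/(2p)}\|_p\le2 .$$
By symmetry, this does not depend on the pair $j\neq k$. Since $N/n^2\to0$, Lemma 1 shows that $d_2\to0$ in measure on bounded sets. For every positive integer $p$, Hölder's inequality and $\|D\|\le2$ give
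$$d_{2p}^{\,2p}=\tau\Big(\big(D^*\rho^{1/(2p)}D\rho^{1/(2p)}\big)^p\Big)\le(2d_p)^p .$$
By induction and dominated convergence,
$$\lim_{N\to\infty}\int_{\mathbb R}d_p(s)\,e^{-2\pi|s|}\,ds=0\qquad\text{for }p=2,4,8,\dots \tag{9}$$

## 4. The limiting correlation functions

Fix $\beta>0$. By Arzelà–Ascoli and a diagonal argument, every subsequence has a further subsequence along which $W_N(I_1,\dots,I_r)$ converges uniformly for each $r$. Let $W_\infty$ be such a limit.

**Lemma 2.** *$W_\infty(I_1,\dots,I_r)$ depends only on the lengths of the arcs.*

*Proof.* By symmetry, it suffices to show that $u\mapsto W_\infty(I_1+u,I_2,\dots,I_r)$ is constant. By continuity, we may assume that the arcs are generic in the following sense. All lengths lie in $(0,1)$. The endpoints of $I_2,\dots,I_r$ and the point $0$ are distinct, and no two of these points differ by $|I_1|$ modulo $1$.

For all but finitely many $u\in\mathbb R/\mathbb Z$, the endpoints of $I_1+u,I_2,\dots,I_r$ can be listed as $0<\theta_1<\dots<\theta_{2r}<1$. Let $j_l$ be the index of the arc with endpoint $\theta_l$, and put $P_l=U_{j_1}\cdots U_{j_l}$. Each index occurs twice, so $P_{2r}$ is a scalar $\pm1$.

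Replace the arcs that contain $0$ by their complements. Then the Hamiltonian just after time $\theta_l$ is $P_lXP_l^*$. Since $P_l^*P_{l+1}=U_{j_{l+1}}$, we get
$$\varphi(u):=W_N(I_1+u,I_2,\dots,I_r)=P_{2r}\,\tau\big(U_{j_1}(\theta_1)\cdots U_{j_{2r}}(\theta_{2r})\,\rho\big).$$
Define $\varphi(u+\mathrm is)$ by adding $\mathrm is$ to the arguments of the two factors $U_1$. The exceptional values of $u$ cut the cylinder $\mathbb C/\mathbb Z$ into vertical strips. On each strip, $\varphi$ is the restriction of an entire function, and $|\varphi|\le1$ by (2). There are two kinds of boundary line.

- An endpoint of $I_1+u$ passes $0$. Then $\varphi$ has no jump, because $U_1(1+\mathrm is)\rho=\rho\,U_1(\mathrm is)$ and both $\tau$ and $P_{2r}$ are cyclically invariant.
- An endpoint of $I_1+u$ passes an endpoint $\theta$ of $I_k$. Then the adjacent factors $U_1(\theta+\mathrm is)$ and $U_k(\theta)$ are exchanged, and $P_{2r}$ is multiplied by $\varepsilon_{1k}$. Up to sign, the jump of $\varphi$ is the same trace with these two factors replaced by $\rho^\theta D_{1k}(s)\rho^{-\theta}$.

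In the second case no other endpoint is at $\theta$, so $D_{1k}(s)$ has a positive power of $\rho$ on each side. Choose a power of two $p\ge2$, depending only on the arcs, such that these exponents are at least $1/(2p)$. The jump then has the form
$$\pm\tau\big(\rho^{1/(2p)}D_{1k}(s)\rho^{1/(2p)}Z\big),$$
where $Z$ is a product of unitaries and nonnegative powers of $\rho$ with total exponent $1-1/p$. By Hölder's inequality, its modulus is at most $d_p(s)$. There are at most $4r$ lines of this kind.

Let $M\ne0$ be an integer. Apply Cauchy's theorem to $\varphi(z)e^{2\pi\mathrm iMz}$ on the half of each strip where $M\operatorname{Im}z\ge0$, and add the results. The vertical integrals cancel except for the jumps, so
$$\Big|\int_0^1\varphi(u)e^{2\pi\mathrm iMu}\,du\Big|\le4r\int_{\mathbb R}d_p(s)e^{-2\pi|s|}\,ds .$$
By (9), all nonconstant Fourier modes of the continuous function $u\mapsto W_\infty(I_1+u,I_2,\dots,I_r)$ vanish. ∎

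**Lemma 3.** *There is a random function $g$ such that $g/2$ is almost surely a Lehmann kernel and, for all $r$ and all arcs,*
$$W_\infty(I_1,\dots,I_r)=\mathbf E\prod_{j=1}^rg(|I_j|).$$

*Proof.* By Lemma 2, we can write $W_\infty=w_r(|I_1|,\dots,|I_r|)$ with $w_r$ continuous on $[0,1]^r$. For $x\in[0,\frac12]^r$, let $Q(x)$ be the ordered product of exponentials for the path $\sum_jB_j[0,x_j]$, taken only over the time interval $[0,\frac12]$. Taking the adjoint reverses time, so
$$\tau\big(Q(x)Q(y)^*\big)=W_N([-y_1,x_1],\dots,[-y_r,x_r])\longrightarrow w_r(x+y).$$
The left side is a positive semidefinite kernel, and hence so is the limit. By the Widder–Devinatz theorem,
$$w_r(t)=\int e^{t\cdot\xi}\mu_r(d\xi)$$
on the open cube. The identity extends to the closed cube: approach a boundary point along the segment from the centre, using monotone convergence where the integrand increases and dominated convergence where it decreases.

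Now $w_r$ is symmetric, $w_r(0)=1$ and $w_{r+1}(t,0)=w_r(t)$. By uniqueness of the representing measure, the $\mu_r$ satisfy the hypotheses of de Finetti's theorem. Thus $w_r(t)=\mathbf E\prod_jg(t_j)$, where $g(t)=\int e^{t\xi}\mu(d\xi)$ for a random probability measure $\mu$.

Since $\mathbf Eg(1)\le1$, the function $g$ is almost surely finite and continuous on $[0,1]$. Invariance under complementing an arc gives
$$\mathbf E\big(g(t)-g(1-t)\big)^2=w_2(t,t)-2w_2(t,1-t)+w_2(1-t,1-t)=0 .$$
So almost surely, for all $t$,
$$g(t)=\frac{g(t)+g(1-t)}2=\int\frac{\cosh(\xi(t-\frac12))}{\cosh(\xi/2)}\cdot\frac{1+e^\xi}2\,\mu(d\xi).$$
Setting $t=0$ shows that $\frac12(1+e^\xi)\mu(d\xi)$ is a probability measure. ∎

**Lemma 4.** *Almost surely, $g$ is continuously differentiable and*
$$g'(t)=\frac{\beta^2}q\int_0^1\operatorname{sgn}(t-u)\,g(|t-u|)^{q-1}g(u)\,du\qquad\text{in case (i)}, \tag{10}$$
$$g'(t)=\beta^2g(t)\int_0^1\operatorname{sgn}(t-u)\,g(|t-u|)\,du\qquad\text{in case (ii)}. \tag{11}$$

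*Proof.* Fix $r\ge1$ and $t_2,\dots,t_r\in[0,1]$. Put $\Pi=\prod_{j=2}^rg(t_j)$, and apply (5) with
$$S=\sum_{j=2}^rB_j[0,t_j],\qquad S'=S+B_1[0,t].$$
Call $A$ *good* if it meets $B_1\cup\dots\cup B_r$ in exactly one site $i$, and $i\in B_1$. At most $m\binom{N-1}{q-1}$ sets meet $B_1$, and exactly $m\binom{N-rm}{q-1}$ are good. The ratio of these two numbers tends to $1$, because $mq/N\to0$. All good sets contribute equally to (5). So (1) gives, for any good $A$ and uniformly in $t\notin\{t_2,\dots,t_r\}$,
$$\partial_tW(S')=\frac{\beta^2m}q\int_0^1\operatorname{sgn}(t-u)\,W(S'+A[u,t])\,du+o(1).$$

In case (i), $S'+A[u,t]=S+\{i\}[0,u]+(A\setminus\{i\})[u,t]$. By Lemma 3,
$$W(S'+A[u,t])\to\mathbf E\big[g(u)\,g(|t-u|)^{q-1}\,\Pi\big].$$

In case (ii), replace the site $i$ of $A$ by a site outside $A\cup B_1\cup\dots\cup B_r$. By (6), this changes $W$ by at most $2\beta^2/q\to0$. The new set is a block disjoint from $B_1,\dots,B_r$, so
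$$W(S'+A[u,t])\to\mathbf E\big[g(t)\,g(|t-u|)\,\Pi\big].$$

Let $\Lambda(t)$ be the right side of (10) or (11), as appropriate, and put $\Delta(t)=g(t)-1-\int_0^t\Lambda$. Integrating in $t$ and passing to the limit gives
$$\mathbf E[\Delta(t)\,\Pi]=0$$
for every finite product $\Pi$ of values of $g$, including the empty product. But $\Delta(t)$ is itself a linear combination of such products and their integrals, and $0<g\le1$. By Fubini's theorem, $\mathbf E\Delta(t)^2=0$. Since $\Delta$ and $\Lambda$ are continuous, the lemma follows. ∎

## 5. The annealed pressure

**Solving (10).** Put $G=g/2$. Since $G(1-t)=G(t)$, the function $\operatorname{sgn}(t)G(|t|)^{q-1}$ on $(-1,1)$ is the antiperiodic extension of $G^{q-1}$. The Fourier transform of (10) is therefore
$$-1-\mathrm i\omega_k\widehat G(k)=(b\beta)^2\,\widehat{G^{q-1}}(k)\,\widehat G(k).$$
This is (SD) at inverse temperature $b\beta$. As $\beta$ is arbitrary, a Lehmann solution exists at every temperature.

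For uniqueness, note that every Lehmann kernel satisfies $\widehat G(k)=\mathrm i\gamma_k$, where
$$\gamma_k=\int\frac{\omega_k}{\omega_k^2+\xi^2}\,\nu(d\xi)$$
has the sign of $\omega_k$. Equation (SD) says that $\beta^2\widehat{G^{q-1}}(k)=\mathrm i(1/\gamma_k-\omega_k)$. If $G$ and $\tilde G$ are two Lehmann solutions, Parseval's identity gives
$$0\le\beta^2\int_0^1(G-\tilde G)(G^{q-1}-\tilde G^{q-1})=\sum_k(\gamma_k-\tilde\gamma_k)\Big(\frac1{\gamma_k}-\frac1{\tilde\gamma_k}\Big)=-\sum_k\frac{(\gamma_k-\tilde\gamma_k)^2}{\gamma_k\tilde\gamma_k}.$$
Hence $G=\tilde G$. So in case (i), $g=2G_{b\beta}$ almost surely.

**Solving (11).** The function $y=\log g$ satisfies $y'(t)=\beta^2\big(\int_0^tg-\int_0^{1-t}g\big)$. This gives the Liouville equation of [3],
$$y''=2\beta^2e^y,\qquad y(0)=y(1)=0 .$$
Two solutions $y,\tilde y$ must coincide, because
$$-\int_0^1(y'-\tilde y')^2=2\beta^2\int_0^1(y-\tilde y)(e^y-e^{\tilde y})\ge0 .$$
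Direct substitution then shows that in case (ii), almost surely,
$$g(t)=\frac{\cos^2v}{\cos^2(v(2t-1))},\qquad\text{where } v\in(0,\pi/2)\text{ solves }\beta\cos v=2v.$$
This $v$ is the maximizer in the definition of $f(\beta)$. Therefore
$$\frac\beta2\int_0^1g=\frac{\beta\cos^2v\,\tan v}{2v}=\sin v=f'(\beta).$$

**Conclusion.** In both cases $g$ is deterministic and does not depend on the subsequence. So along the full sequence, for each $r$ and uniformly in the arcs,
$$W_N(I_1,\dots,I_r)\longrightarrow\prod_{j=1}^rg(|I_j|). \tag{12}$$
A set $A$ consists of $q$ blocks in case (i) and of one block in case (ii). By (4) and (12), for every $\beta>0$,
$$\frac d{d\beta}\,q^2p_{\rm ann}(b\beta)\longrightarrow\begin{cases}\dfrac\beta2\displaystyle\int_0^1(2G_{b\beta})^q&\text{in case (i)},\\[2ex] f'(\beta)&\text{in case (ii)}.\end{cases}$$
The left side is bounded in modulus by $\beta/2$, and $p_{\rm ann}(0)=f(0)=0$. We integrate in $\beta$ by dominated convergence. In case (ii) this gives $q^2p_{\rm ann}(b\beta)\to f(\beta)$. In case (i), using $b^2=2^{q-1}/q$, it gives
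$$q^2p_{\rm ann}(b\beta)\longrightarrow q\int_0^{b\beta}u\int_0^1G_u(t)^q\,dt\,du=q^2p_{\rm SD}(b\beta).$$
This proves both annealed limits.

## 6. The quenched pressure

Let $\langle Y\rangle=\operatorname{tr}(\rho Y)/\operatorname{tr}\rho$. Fix a set $T$ of size $q-1$, and put $c_i=\langle\Psi_{T\cup\{i\}}\rangle$ for $i\notin T$. The matrices $\Psi_{T\cup\{i\}}$ anticommute, so $Y=\sum_ic_i\Psi_{T\cup\{i\}}$ satisfies $Y^2=\sum_ic_i^2$. Hence
$$\Big(\sum_ic_i^2\Big)^2=\langle Y\rangle^2\le\langle Y^2\rangle=\sum_ic_i^2,$$
and so $\sum_ic_i^2\le1$. Summing over $T$ gives
$$\sum_A\langle\Psi_A\rangle^2\le\frac1q\binom N{q-1}=\frac1{N-q+1}\binom Nq .$$

The function $L=\log\operatorname{tr}\rho$ has partial derivatives $\partial L/\partial J_A=\kappa\langle\Psi_A\rangle$. Jensen's inequality and Gaussian concentration give
$$0\le\log\mathbb Ee^L-\mathbb EL\le\tfrac12\sup|\nabla L|^2 .$$
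With (1), this yields
$$0\le q^2\big(p_{\rm ann}(b\beta)-p_{\rm que}(b\beta)\big)\le\frac{\beta^2}{4(N-q+1)}\longrightarrow0 .$$
So in both cases the quenched limit equals the annealed limit. This completes the proof of the theorem. ∎

## References

1. Y. He, *Free energy and spectral edge of the SYK model*, arXiv:2607.18998 (2026).
2. S. Sachdev and J. Ye, *Gapless spin-fluid ground state in a random quantum Heisenberg magnet*, Phys. Rev. Lett. 70 (1993), 3339.
3. J. Maldacena and D. Stanford, *Remarks on the Sachdev–Ye–Kitaev model*, Phys. Rev. D 94 (2016), 106002.
4. E. R. Anschuetz, C.-F. Chen, B. T. Kiani and R. King, *Strongly interacting fermions are nontrivial yet nonglassy*, Phys. Rev. Lett. 135 (2025).
5. D. Gamarnik, F. Pernice, A. Schmidhuber and A. Zlokapa, *The free energy limit of the SYK model at high temperature*, arXiv:2605.02768 (2026).
6. A. Schmidhuber and A. Zlokapa, *Polynomial-time classical algorithms for mean-field models up to the glass transition*, arXiv:2610.06807 (2026).
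7. J. Maldacena, S. H. Shenker and D. Stanford, *A bound on chaos*, JHEP 08 (2016), 106.
8. Y. Ma, W. Li and D.-L. Deng, *Static bounds on thermal fast scrambling*, arXiv:2611.20958 (2026).
9. D. V. Widder, *Necessary and sufficient conditions for the representation of a function by a doubly infinite Laplace integral*, Bull. Amer. Math. Soc. 40 (1934), 321–326.
10. A. Devinatz, *The representation of functions as Laplace–Stieltjes integrals*, Duke Math. J. 22 (1955), 185–192.
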